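\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\vec{n}}
\newcommand{\Om}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Solvability of the Strain Tensor Equation on Surfaces with the Gauss Curvature Changing Sign}
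\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{small}
{\bf Abstract}\quad We give an elementary proof of the theorem of Chen and Yao on Sobolev solutions of the strain tensor equation on an annulus whose Gauss curvature changes sign. Once the normal displacement is eliminated, the theorem follows by duality from one $\LL^2$ inequality for test functions, and this inequality is proved by integration by parts. The surface may have two derivatives fewer than before. The density of smooth infinitesimal isometries and the matching property are obtained as short consequences.
\end{small}
\end{quote}

\section{Introduction and Main Results}

Let $M\subset\R^3$ be a surface with unit normal $\n$, induced metric $g$, Levi-Civita connection $D$, second fundamental form $\Pi=\nabla\n$ and Gauss curvature $\kappa$. A displacement $y$ of a region $S\subset M$ splits as $y=W+w\n$, with $W$ tangent to $S$. To prescribe its linear strain is to solve
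\begin{equation}\label{strain}
\sym\nabla y:=\sym DW+w\Pi=U\quad\text{on } S,
\end{equation}
where $U$ is a given symmetric tensor field of order two. The solutions with $U=0$ are the \emph{infinitesimal isometries} of $S$.

Equation \eqref{strain} is elliptic where $\kappa>0$ and hyperbolic where $\kappa<0$. Its solvability underlies the density and matching properties that are used to build recovery sequences for thin shells. This program was carried out for elliptic surfaces in \cite{LMP}, for developable surfaces in \cite{HLP}, for hyperbolic surfaces in \cite{Yao}, and for degenerate hyperbolic surfaces in \cite{CY0}.

The mixed case is due to Chen and Yao \cite{CY}. They pass to a system for the infinitesimal rotation of $y$, and develop an $\LL^2$ theory and then a $\WW^{m,2}$ theory of auxiliary boundary value problems on a subannulus. Obstructions coming from the Fredholm alternative and from the topology of the annulus are removed by unique continuation arguments. The solution is then continued over the remaining hyperbolic part by the method of \cite{Yao}. Their later rigidity estimates \cite{CY2,CY3} rest on the same boundary value theory. We know of no other proof of their solvability theorem.

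Here no boundary value problem is solved. Eliminating $w$ from \eqref{strain} leaves a $2\times2$ system of first order,
\begin{equation}\label{intro}
LW:=\pl_sW-A\,\pl_tW-BW=F,
\end{equation}
in which $t$ runs around the annulus and $s$ across it. Since no boundary values are prescribed, $\LL^2$ solutions exist as soon as $\|\phi\|\le C\|L^*\phi\|$ for compactly supported $\phi$. An energy identity bounds $\phi$ by $L^*\phi$ and the part of $\phi$ in the elliptic region. A Carleman inequality shows that this part is bounded by $L^*\phi$ and an arbitrarily small multiple of $\phi$. Both weights depend on $s$ alone, so $B$ may be any bounded operator acting in $t$. Conjugation by $(1+\pl_t)^{m+1}$ changes only $B$, and thus the Sobolev solutions come from the same inequality.

The individual devices are classical. The reduction to the tangential displacement is standard in the theory of infinitesimal bendings \cite{Vekua,Choi}; see \cite{CCSWY} for its use in local isometric embedding. The multiplier in Lemma \ref{energy} is of the kind Friedrichs \cite{Fr} used for the Tricomi equation. Symmetric positivity near a curve where $\kappa$ changes sign was exploited in \cite{Lin,Dong,Cao}, and also in \cite[Section 2]{CY}. Lemma \ref{carleman} is a form of Carleman's inequality \cite{Ca}, and existence through weighted estimates for the adjoint is the method of \cite[Chapter VIII]{Ho}. What is new is their combination into one estimate on the whole annulus that is stable under nonlocal perturbations. Everything we need is proved below.

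We now fix the setting, which is that of \cite{CY}. Let $a,b_0,b_1>0$ and
\[
\T=\R/a\mathbb{Z},\qquad \Om=\T\times(-b_0,b_1),\qquad S=\alpha(\Om),
\]
where $\alpha:\overline\Om\to M$, $(t,s)\mapsto\alpha(t,s)$, is an embedding. We say that $S$ is of class $\CC^r$ if $\alpha\in\CC^r(\overline\Om)$. Throughout we assume that
\begin{equation}\label{nonchar}
\Pi(\alpha_t,\alpha_t)>0\quad\text{for } -b_0\le s\le0 .
\end{equation}

{\bf Curvature assumptions}\quad We also assume throughout that
\begin{equation}\label{curv}
\begin{cases}
\kappa>0&\text{for } 0<s\le b_1,\\
\kappa=0,\ D\kappa\neq0&\text{for } s=0,\\
\kappa<0&\text{for } -b_0\le s<0.
\end{cases}
\end{equation}

The main theorem is the following.

\begin{thm}\label{main}
Let $m\ge0$ be an integer and let $S$ be of class $\CC^{m+3}$. For every $U\in\WW^{m+1,2}(S,T^2_{\sym}S)$, equation \eqref{strain} has a solution $y=W+w\n\in\WW^{m,2}(S,\R^3)$, depending linearly on $U$, such that
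\[
\|W\|^2_{\WW^{m+1,2}(S,TS)}+\|w\|^2_{\WW^{m,2}(S)}\le C\|U\|^2_{\WW^{m+1,2}(S,T^2_{\sym}S)},
\]
where $C$ depends only on $S$ and $m$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{CY}, where $m\ge1$ and $S$ is of class $\CC^{m+5}$.
\end{rem}

Write $\CC^m_B$ for the fields with bounded continuous derivatives up to order $m$. Theorem \ref{main}, with $m+2$ in place of $m$, and the Sobolev embedding give the following.

\begin{cor}
If $S$ is of class $\CC^{m+5}$ and $U\in\CC^{m+3}_B$, then \eqref{strain} has a solution with $\|W\|_{\CC^{m+1}_B}+\|w\|_{\CC^m_B}\le C\|U\|_{\CC^{m+3}_B}$.
\end{cor}

The other two results of \cite{CY} on infinitesimal isometries follow with little extra work. Let $\cV$ be the space of infinitesimal isometries in $\WW^{2,2}(S,\R^3)$.

\begin{thm}\label{density}
Let $m\geq0$ and let $S$ be of class $\CC^{m+5}$. Then $\cV\cap\CC^m_B(S,\R^3)$ is dense in $\cV$ for the $\WW^{2,2}$ norm.
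\end{thm}

\begin{thm}\label{matching}
Let $m\ge2$, let $S$ be of class $\CC^{2m+3}$, and let $y\in\cV\cap\WW^{2m+2,2}(S,\R^3)$. There is a bounded family $\{z_\eps\}_{0<\eps\le1}$ in $\CC^2_B(S,\R^3)$ such that $y_\eps=\id+\eps y+\eps^2z_\eps$ satisfies
\[
\|\nabla^Ty_\eps\nabla y_\eps-g\|_{\LL^\infty(S)}=O(\eps^{m+1})\quad\text{as }\eps\to0 .
\]
\end{thm}

Theorem \ref{density} contains \cite[Theorem 1.2]{CY}. In \cite[Theorem 1.3]{CY} it is assumed that $S$ is of class $\CC^{4m,1}$ and $y\in\CC^{4m-2}_B$. For $m\ge2$ these hypotheses imply ours, and for $m=1$ one takes $z_\eps=0$. For the application of the two theorems to thin shells we refer to \cite[Section 1]{CY}.

\section{$\LL^2$ Solutions of the reduced system of mixed type}

Let $S$ be of class $\CC^{r+2}$ with $r\ge1$. We work in the coordinates $(x_1,x_2)=(t,s)$ and sum over the repeated index $l$. Unmarked integrals are over $\Om$ with respect to $dt\,ds$, and $\|\cdot\|$ is the norm of $\LL^2(\Om)$.

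Let $W_i$, $U_{ij}$, $h_{ij}$ be the covariant components of $W$, $U$, $\Pi$, and let $\Gamma^l_{ij}$ be the Christoffel symbols. Then \eqref{strain} reads
\begin{equation}\label{coord}
\tfrac12(\pl_iW_j+\pl_jW_i)-\Gamma^l_{ij}W_l+wh_{ij}=U_{ij},\qquad i,j=1,2.
\end{equation}
For $s>0$ the form $\Pi$ is definite, so $h_{11}\neq0$ there. With \eqref{nonchar} this gives $h_{11}>0$ on $\overline\Om$. Hence the equation with $i=j=1$ just says
\begin{equation}\label{w}
w=(U_{11}-\pl_tW_1+\Gamma^l_{11}W_l)/h_{11}.
\end{equation}
Put $\beta=h_{12}/h_{11}$ and $\sigma=h_{22}/h_{11}$. After \eqref{w} is substituted, the other two equations become the system \eqref{intro} for $W=(W_1,W_2)^T$, with
\begin{equation}\label{AF}
A=\begin{pmatrix}2\beta&-1\\ \sigma&0\end{pmatrix},\quad
BW=\begin{pmatrix}2(\Gamma^l_{12}-\beta\Gamma^l_{11})W_l\\ (\Gamma^l_{22}-\sigma\Gamma^l_{11})W_l\end{pmatrix},\quad
F=\begin{pmatrix}2(U_{12}-\beta U_{11})\\ U_{22}-\sigma U_{11}\end{pmatrix}.
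\end{equation}
Thus \eqref{strain} is equivalent to $LW=F$ together with \eqref{w}, and $A,B\in\CC^r(\overline\Om)$.

Set
\[
Y=\pl_s-\beta\pl_t,\qquad k=\sigma-\beta^2=\kappa\det(g_{ij})/h_{11}^2 .
\]
By \eqref{curv}, the function $k$ vanishes on $s=0$, its differential does not, and
\begin{equation}\label{k}
k<0\ \text{ for } s<0,\qquad k>0\ \text{ for } s>0,\qquad Yk=k_s>0\ \text{ for } s=0,
\end{equation}
up to the boundary of $\Om$. For $v\in\CC^1_c(\Om)$ and a smooth weight $\omega=\omega(s)$, integration by parts gives
\begin{equation}\label{ibp}
\int\omega\,Yv=\int(\beta_t\omega-\omega')v .
\end{equation}

We solve \eqref{intro} with a more general lower order term. Let $\cB(s)$, $-b_0\le s\le b_1$, be a norm-continuous family of bounded operators on $\LL^2(\T,\R^2)$. It acts on $\LL^2(\Om,\R^2)$ by $(\cB V)(\cdot,s)=\cB(s)V(\cdot,s)$. Define
\[
\cL V=\pl_sV-A\,\pl_tV-\cB V,\qquad \cL^*\phi=-\pl_s\phi+\pl_t(A^T\phi)-\cB^*\phi .
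\]

\begin{thm}\label{L2}
Suppose that $\|\cB(s)\|\le K_0$ for all $s$. For every $H\in\LL^2(\Om,\R^2)$ there is $V\in\LL^2(\Om,\R^2)$, depending linearly on $H$, such that $\cL V=H$ in the sense of distributions and $\|V\|\le C\|H\|$. The constant $C$ depends only on $S$ and $K_0$.
\end{thm}

The proof is given after two lemmas. Let $\phi\in\CC^\infty_c(\Om,\R^2)$ and $G=\cL^*\phi$. Put
\[
u=(p,q)=(\phi_1+\beta\phi_2,\ \phi_2),\qquad f=(f_1,f_2)=(Yp-kq_t,\ Yq+p_t).
\]
Then $u\in\CC^1_c(\Om,\R^2)$, and $|u|$ is comparable to $|\phi|$. The vector
\[
R=\pl_s\phi-A^T\pl_t\phi=-G+(\pl_tA^T-\cB^*)\phi
\]
has components $R_1=\pl_s\phi_1-2\beta\pl_t\phi_1-\sigma\pl_t\phi_2$ and $R_2=\pl_s\phi_2+\pl_t\phi_1$. Therefore
\[
f_1=R_1+\beta R_2+(Y\beta)q,\qquad f_2=R_2+\beta_tq .
\]
It follows that, with $K$ depending only on $S$ and $K_0$,
\begin{equation}\label{slice}
\int_\T|f|^2\,dt\le K\int_\T(|u|^2+|G|^2)\,dt\quad\text{for every } s .
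\end{equation}
This is all that will be used about $\cB$. Note that \eqref{slice} may be multiplied by any nonnegative function of $s$ and integrated. The constants in the two lemmas depend on $S$ and $K$, but not on $\phi$.

\begin{lem}\label{energy}
There are $\delta\in(0,b_1)$ and $C_1>0$ such that
\[
\|u\|^2\le C_1\Big(\|G\|^2+\int_{\{s>\delta\}}|u|^2\Big).
\]
\end{lem}

\begin{proof}
We have
\[
2(pf_1-kqf_2)=Y(p^2-kq^2)+(Yk)q^2-2k(pq)_t .
\]
Multiply by $\omega=e^{-\gamma s}$, $\gamma>0$, and integrate. By \eqref{ibp},
\[
\int\omega\big[(\gamma+\beta_t)(p^2-kq^2)+(Yk)q^2+2k_tpq\big]=2\int\omega(pf_1-kqf_2).
\]
By \eqref{k} we can fix $c>0$ with $Yk>4c$ on $s=0$. The inequalities
\[
2|k_tpq|\le cq^2+\frac{k_t^2}{c}p^2,\qquad
2|pf_1|\le\frac\gamma2p^2+\frac2\gamma f_1^2,\qquad
2|kqf_2|\le\frac\gamma2|k|q^2+\frac2\gamma|k|f_2^2,
\]
together with \eqref{slice}, yield
\begin{equation}\label{en}
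\int\omega(\theta_1p^2+\theta_2q^2)\le\frac{C}{\gamma}\int\omega(|u|^2+|G|^2),
\end{equation}
where $C=2K(1+\max|k|)$ and
\[
\theta_1=\frac\gamma2+\beta_t-\frac{k_t^2}{c},\qquad
\theta_2=Yk-c-(\gamma+\beta_t)k-\frac\gamma2|k| .
\]

For $s\le0$ we have $\theta_2=Yk-c+(\gamma/2+\beta_t)|k|$. Now $Yk>4c$ in a neighborhood of $s=0$, and $|k|$ has a positive lower bound outside it. So we can fix $\gamma$ so large that $C/\gamma\le c$ and $\theta_1,\theta_2>3c$ for $-b_0\le s\le0$. By continuity there is $\delta\in(0,b_1)$ such that $\theta_1,\theta_2\ge2c$ for $s\le\delta$. The $\theta_i$ are bounded for $s>\delta$, so \eqref{en} gives
\[
2c\int\omega|u|^2\le c\int\omega(|u|^2+|G|^2)+C'\int_{\{s>\delta\}}\omega|u|^2 .
\]
Since $\omega$ lies between two positive constants, the lemma follows.
\end{proof}

\begin{lem}\label{carleman}
For every $\delta\in(0,b_1)$ and every $\eps>0$ there is $C_2>0$ such that
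\[
\int_{\{s>\delta\}}|u|^2\le\eps\|u\|^2+C_2\|G\|^2 .
\]
\end{lem}

\begin{proof}
On $\{s\ge\delta/2\}$ the function $\rho=\sqrt k$ is positive and of class $\CC^1$. There $\zeta=p+\ii\rho q$ has modulus comparable to $|u|$, and
\begin{equation}\label{zeta}
Y\zeta+\ii\rho\zeta_t=f_1+\ii\rho f_2+(\ii Y\rho-\rho\rho_t)q .
\end{equation}
Fix a smooth function $\chi(s)$ with $0\le\chi\le1$, $\chi=0$ for $s\le2\delta/3$, and $\chi=1$ for $s\ge\delta$. For $\mu>0$ put
\[
\lambda(s)=e^{\mu s},\qquad \psi(s)=\int_\delta^s\lambda(\tau)\,d\tau,\qquad
z=\chi e^{\psi}\zeta,\qquad Nz=\ii\rho z_t-\lambda z .
\]
Then $z$ is of class $\CC^1$ with compact support in $\Om\cap\{s>\delta/2\}$, where $\lambda\ge1$. We estimate $\|Yz+Nz\|$ from both sides. The constants $C$ below do not depend on $\mu$.

{\bf Step 1.}\quad We have $Yz+Nz=e^\psi[\chi(Y\zeta+\ii\rho\zeta_t)+\chi'\zeta]$, and $\psi\le0$ where $\chi'\ne0$. Use \eqref{zeta}, and then \eqref{slice} with the weight $\chi^2e^{2\psi}$. Since $\chi e^\psi|u|\le C|z|$, we obtain
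\begin{equation}\label{upper}
\|Yz+Nz\|^2\le C\big(\|z\|^2+\|u\|^2+e^{2\psi(b_1)}\|G\|^2\big).
\end{equation}

{\bf Step 2.}\quad Since $\beta$, $\rho$ and $\lambda$ are real,
\[
|Yz+Nz|^2=|Yz|^2+|Nz|^2+2\rho\im(z_s\bar z_t)-\lambda Y|z|^2 .
\]
By \eqref{ibp}, the last term contributes
\[
-\int\lambda Y|z|^2=\int(\mu-\beta_t)\lambda|z|^2 .
\]
For the third term we use the identity $2\ii\im(z_s\bar z_t)=\pl_t(\bar zz_s)-\pl_s(\bar zz_t)$, which holds for $z\in\CC^1$ in the sense of distributions. The definitions of $Y$ and $N$ show that $|z_t|+|z_s|\le C(|Yz|+|Nz|+\lambda|z|)$. Hence
\[
\Big|\int2\rho\im(z_s\bar z_t)\Big|=\Big|\int\bar z(\rho_sz_t-\rho_tz_s)\Big|
\le\|Yz\|^2+\|Nz\|^2+C\int\lambda|z|^2 .
\]
Adding up, we find for large $\mu$ that
\begin{equation}\label{lower}
\|Yz+Nz\|^2\ge(\mu-C)\int\lambda|z|^2\ge(\mu-C)\|z\|^2 .
\end{equation}

By \eqref{upper} and \eqref{lower}, $(\mu-C)\|z\|^2\le C(\|u\|^2+e^{2\psi(b_1)}\|G\|^2)$. For $s\ge\delta$ we have $\chi=1$ and $\psi\ge0$, so $|u|\le C|z|$ there. It remains to take $\mu$ large.
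\end{proof}

\noindent{\bf Proof of Theorem \ref{L2}.}\quad Take $\delta$ and $C_1$ from Lemma \ref{energy}, and apply Lemma \ref{carleman} with $\eps=1/(2C_1)$. This gives $\|u\|\le C\|G\|$, that is,
\[
\|\phi\|\le C\|\cL^*\phi\|\quad\text{for all }\phi\in\CC_c^\infty(\Om,\R^2).
\]
Thus $\cL^*\phi\mapsto\int H\cdot\phi$ is a well defined linear functional on the subspace $\cL^*\CC^\infty_c$ of $\LL^2$, of norm at most $C\|H\|$. By the Riesz theorem there is a unique $V$ in the closure of this subspace with $\int V\cdot\cL^*\phi=\int H\cdot\phi$ for all $\phi$. It is linear in $H$ and satisfies $\cL V=H$ and $\|V\|\le C\|H\|$. \hfill$\Box$

\section{$\WW^{r,2}$ Solutions of the reduced system of mixed type}

We keep the assumption that $S$ is of class $\CC^{r+2}$ with $r\ge1$. Let $\cH^r$ be the Hilbert space of all $W$ with $\pl_t^jW\in\LL^2(\Om,\R^2)$ for $0\le j\le r$.

\begin{lem}\label{normal}
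If $W\in\cH^r$ and $LW\in\WW^{r-1,2}(\Om)$, then $W\in\WW^{r,2}(\Om)$ and
\[
\|W\|_{\WW^{r,2}}\le C(\|W\|_{\cH^r}+\|LW\|_{\WW^{r-1,2}}).
\]
\end{lem}

\begin{proof}
We bound $\|\pl_t^i\pl_s^jW\|$ for $i+j\le r$ by induction on $j$. The case $j=0$ is the hypothesis. For $j\ge1$, apply $\pl_t^i\pl_s^{j-1}$ to $\pl_sW=A\,\pl_tW+BW+LW$. The derivatives of $W$ that arise from the first two terms on the right have total order at most $r$ and order at most $j-1$ in $s$, so they are already bounded.
\end{proof}

\begin{thm}\label{Hr}
For every $F\in\WW^{r,2}(\Om,\R^2)$ the system $LW=F$ has a solution, depending linearly on $F$, with $\|W\|_{\WW^{r,2}}\le C\|F\|_{\WW^{r,2}}$.
\end{thm}

\begin{proof}
Let $J=(1+\pl_t)^r$. It multiplies the Fourier mode $e^{\ii\xi t}$ by $(1+\ii\xi)^r$. Hence it is injective on distributions, and it is an isomorphism from $\WW^{r,2}(\T)$ onto $\LL^2(\T)$ and from $\cH^r$ onto $\LL^2(\Om,\R^2)$. Regarding $A$ and $B$ as multiplication operators, we have
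\begin{equation}\label{conj}
JLW=(\pl_s-A\,\pl_t-\cB)JW,\qquad \cB=\big([J,A]\pl_t+JB\big)J^{-1}.
\end{equation}
By the Leibniz rule, $[J,A]\pl_t+JB$ is a differential operator in $t$ alone, of order at most $r$, with coefficients continuous on $\overline\Om$. So $\cB$ is of the kind allowed in Theorem \ref{L2}. Identity \eqref{conj} is clear for smooth $W$, and by density it holds in the sense of distributions for all $W\in\cH^r$.

Theorem \ref{L2} gives $V$ with $\cL V=JF$ and $\|V\|\le C\|JF\|$. Put $W=J^{-1}V\in\cH^r$. By \eqref{conj} we have $J(LW-F)=0$, so $LW=F$. Lemma \ref{normal} gives the estimate.
\end{proof}

\section{Proofs of the Main Results}

\noindent{\bf Proof of Theorem \ref{main}.}\quad Take $r=m+1$. The vector $F$ in \eqref{AF} satisfies $\|F\|_{\WW^{m+1,2}}\le C\|U\|_{\WW^{m+1,2}}$. Let $W$ be the solution of $LW=F$ given by Theorem \ref{Hr}, and define $w$ by \eqref{w}. Then \eqref{coord} holds, and
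\[
\|W\|_{\WW^{m+1,2}}+\|w\|_{\WW^{m,2}}\le C\|U\|_{\WW^{m+1,2}} .
\]
Since $\alpha\in\CC^{m+3}(\overline\Om)$, these norms of the components are equivalent to the corresponding norms on $S$, and $y=W+w\n\in\WW^{m,2}(S,\R^3)$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{density}.}\quad Let $y=W+w\n\in\cV$. By \eqref{coord}, the functions $e_{ij}=\frac12(\pl_iW_j+\pl_jW_i)$ belong to $\WW^{2,2}$. The identity $\pl_i\pl_jW_l=\pl_ie_{jl}+\pl_je_{il}-\pl_le_{ij}$ then shows that $W\in\WW^{3,2}$. Moreover $LW=0$.

We regularize $W$ in $t$, in the manner of a Friedrichs mollifier, and correct the error by Theorem \ref{L2}. For $0\le\eps\le1$ let
\[
P_\eps(x)=(1+x)^3(1+\eps x)^m,\qquad J_\eps=P_\eps(\pl_t).
\]
Since $A,B\in\CC^{m+3}(\overline\Om)$, the computation \eqref{conj} gives $J_\eps L=\cL_\eps J_\eps$, on $\cH^{m+3}$ if $\eps>0$ and on $\cH^3$ if $\eps=0$. Here $\cL_\eps=\pl_s-A\,\pl_t-\cB_\eps$ and, by the Leibniz rule,
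\[
\cB_\eps=\sum_{j=1}^{m+3}\frac{\pl_t^jA}{j!}\,\pl_tP_\eps^{(j)}(\pl_t)J_\eps^{-1}
+\sum_{j=0}^{m+3}\frac{\pl_t^jB}{j!}\,P_\eps^{(j)}(\pl_t)J_\eps^{-1}.
\]
The symbols $P_\eps^{(j)}(\ii\xi)/P_\eps(\ii\xi)$ are continuous in $\eps$. They are bounded by $(m+3)^j|1+\ii\xi|^{-j}$, because $\eps/|1+\ii\eps\xi|\le1/|1+\ii\xi|$. Hence $\|\cB_\eps(s)\|$ is bounded uniformly in $\eps$ and $s$. By dominated convergence in the Fourier series, $\cB_\eps\to\cB_0$ strongly on $\LL^2(\Om,\R^2)$ as $\eps\to0$.

Let $V=J_0W\in\LL^2$. Then $\cL_0V=0$, and so $\cL_\eps V=(\cB_0-\cB_\eps)V\to0$ in $\LL^2$. The constant in Theorem \ref{L2} is independent of $\eps$, so there are $V^\eps$ with $\cL_\eps V^\eps=\cL_\eps V$ and $\|V^\eps\|\to0$. For $\eps>0$ put
\[
W^\eps=J_\eps^{-1}(V-V^\eps)\in\cH^{m+3}.
\]
Then $LW^\eps=0$, and $J_0W^\eps=(1+\eps\pl_t)^{-m}(V-V^\eps)\to V$ in $\LL^2$. Thus $W^\eps\to W$ in $\cH^3$. By Lemma \ref{normal}, $W^\eps\in\WW^{m+3,2}$ and $W^\eps\to W$ in $\WW^{3,2}$.

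Define $w^\eps$ from $W^\eps$ by \eqref{w} with $U=0$. The infinitesimal isometries $W^\eps+w^\eps\n$ belong to $\WW^{m+2,2}\subset\CC^m_B$ and converge to $y$ in $\WW^{2,2}$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{matching}.}\quad We use the induction of \cite{HLP}, carried out in Sobolev spaces. Put $z_1=y$. Let $2\le i\le m$, and suppose that $z_j\in\WW^{2m+4-2j,2}$ has been found for $1\le j<i$. The tensor
\[
U^{(i)}=-\frac12\sum_{j=1}^{i-1}\nabla^Tz_j\nabla z_{i-j}
\]
is symmetric. It belongs to $\WW^{2m+5-2i,2}$, since this space is an algebra. As $2m+4-2i\le2m$, Theorem \ref{main} applies and gives $z_i\in\WW^{2m+4-2i,2}$ with $\sym\nabla z_i=U^{(i)}$.

All of $z_1,\dots,z_m$ lie in $\WW^{4,2}\subset\CC^2_B$. Set $z_\eps=\sum_{i=2}^m\eps^{i-2}z_i$. Then $\nabla^Ty_\eps\nabla y_\eps-g$ is a polynomial in $\eps$ with bounded coefficients and no constant term. The coefficient of $\eps$ is $2\sym\nabla y=0$, and for $2\le i\le m$ the coefficient of $\eps^i$ is $2(\sym\nabla z_i-U^{(i)})=0$. \hfill$\Box$

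\end{document}
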